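\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Nonexistence Theorem for Harmonic Circular Drums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that radial loading cannot make all overtones of a circular membrane
harmonic. Apart from a factor which is a power of the radius, the density is
only assumed to be integrable, bounded away from zero, and of bounded
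variation near the center. If this factor is absent, the modes with $0$, $2$,
and $4$ nodal diameters already fail to be harmonic. The obstruction is
arithmetic: a trace formula forces certain products of frequency ratios to be
irrational square roots.

We also treat annular drums, and we show that the degeneracies Raman observed
in Indian drums, if continued to all modes, characterize the density of the
round hemisphere.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In this paper we show that a circular drum cannot be made to sound like a
string by distributing mass over it radially: its eigenfrequencies are never
all integer multiples of a single frequency.

We first fix the model. Let a membrane of mass density $\rho>0$ span the open
unit disk $\D$ under uniform tension. Its frequencies are the numbers $\om>0$
for which
\begin{equation}\label{1.1}
-\Delta u=\om^2\rho\,u \ \text{ in } \D, \qquad u|_{\partial\D}=0,
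\end{equation}
has a nontrivial solution. If $\rho$ depends on the radius $r$ only, the modes
are $f(r)e^{\pm im\theta}$, $m\in\N_0=\N\cup\{0\}$, where
\begin{equation}\label{1.2}
-(rf')'+m^2r^{-1}f=\om^2r\rho f, \qquad f \text{ bounded at } 0, \quad f(1)=0.
\end{equation}
We write $\Sigma_m$ for the set of frequencies of \eqref{1.2}. The mode
belonging to its $(n+1)$st element has $m$ nodal diameters and $n$ interior
nodal circles.

A set of frequencies is called \emph{harmonic} if it is contained in $\om_*\N$
for some $\om_*>0$. We do not require $\om_*$ itself to be a frequency, so all
frequencies of a drum form a harmonic set precisely when all its motions have a
common period. A set is called \emph{uniformly discrete} if the distances
between its distinct elements have a positive lower bound. Exact coincidences
of frequencies are allowed in both definitions.

We turn to the history of the problem. For uniform membranes, Antunes
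\cite{An17} pointed out that the following result prevents the overtones from
being integer multiples of the fundamental.

\begin{theorem}[\cite{AB92}]\label{t1.1}
For a membrane of constant density on a bounded planar domain, the ratio of the
second frequency to the first is at most its value $1.593\ldots$ for the disk.
\end{theorem}

Loaded membranes behave differently. Raman \cite{RK20}, \cite{Ra34} found that
the first nine modes of the centrally loaded Indian drums produce, very nearly,
only five tones, which are proportional to
\begin{equation}\label{1.3}
2n+m+1.
\end{equation}
This started a long search for densities with harmonic overtones. Ghosh
\cite{Gh22} and Rao \cite{Ra38} tried negative powers of $r$, and Ramakrishna
and Sondhi \cite{RS54} used step functions. Numerical design and optimization
of the low frequencies are carried out in \cite{An17}, \cite{GGL06},
\cite{HN72}, \cite{SA09}. Annular membranes were proposed by Gottlieb
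\cite{Go79}. These works concern finitely many modes, or approximate
harmonicity. To our knowledge, it has not been decided whether some radial
density is exactly harmonic.

Some densities can be excluded by known asymptotics. If $\rho$ is smooth and
$(r^2\rho)'(1)>0$, there are whispering gallery frequencies
$c_1m+c_2m^{1/3}+o(1)$ with $c_2\ne0$ (see \cite{BB91}), and these are not
harmonic. That argument requires regularity at the rim and says nothing about
a fixed $m$. It also misses the density
\begin{equation}\label{1.4}
\rho(r)=(1+r^2)^{-2},
\end{equation}
which represents a round hemisphere in stereographic projection. Its
frequencies are $2\sqrt{\ell(\ell+1)}$, with $\ell=2n+m+1$. They have exactly
the degeneracies of \eqref{1.3} and approach the odd integers. For closed
surfaces, Engman and Zelditch showed that such degeneracy is rigid.

\begin{theorem}[\cite{En92}, \cite{Ze96}]\label{t1.2}
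A smooth rotationally symmetric metric on $S^2$ whose distinct eigenvalues have
the multiplicities $1,3,5,\dots$ is round.
\end{theorem}

Our principal result, Theorem \ref{t5.1}, excludes harmonicity for every
density $\rho=r^{2\beta-2}\sigma(r)$, where $\beta>0$ and $\sigma$ is
integrable, bounded away from zero, and of bounded variation near $r=0$. No
regularity is needed elsewhere. For $\beta=1$ we show that
$\Sigma_m\cup\Sigma_{m+2}\cup\Sigma_{m+4}$ is not harmonic for any $m$. For
general $\beta$ we show that uniformly discrete frequencies cannot lie in a
finitely generated field.

The idea is as follows. For $\beta=1$ the sets $\Sigma_m$ and $\Sigma_{m+2}$
approach each other at high frequency, however rough the density is. If they
are harmonic, they must eventually coincide. The quotient of the two spectral
determinants is then a rational function whose behavior at infinity depends
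only on $\rho(0)$. This forces $(m+1)(m+2)$ to be a fixed constant times the
square of a rational number, which cannot hold for both $m$ and $m+2$.

Section \ref{s2} contains the formulas for spectral determinants that we need.
Section \ref{s3} compares the high frequencies of different angular orders. In
Section \ref{s4} we derive a product formula for uniformly discrete spectra and
prove two analogs of Theorem \ref{t1.2} for drums. Section \ref{s5} contains
the principal result, its counterpart for annuli, and a discussion of the
hypotheses. Appendix \ref{A} collects standard facts on the radial equation.

\section{Determinants and Trace Formulas}\label{s2}

In this section we introduce the determinant of each angular order and compare
two such determinants on the negative axis.

\begin{hypothesis}\label{h2.1}
Let $\rho(r)=r^{2\beta-2}\sigma(r)$, where $\beta>0$, $\sigma\in L^1((0,1))$ is
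bounded below by a positive constant, and $\sigma$ has bounded variation on
some interval $(0,\delta_0]$.
\end{hypothesis}

Multiplying $\rho$ by a constant rescales all frequencies by the same factor,
so we normalize $\sigma(0+)=\beta^2$. We take $r^\beta$ as the new variable,
call it $r$ again, and put $\mu(r)=\beta^{-2}\sigma(r^{1/\beta})$. Then
\eqref{1.2} becomes
\begin{equation}\label{2.1}
-(rf')'+\nu^2r^{-1}f=\la r\mu f, \qquad \nu=m/\beta, \quad \la=\om^2.
\end{equation}
For some $c>0$ and $\delta\in(0,1)$,
\begin{equation}\label{2.2}
\mu\in L^1((0,1)), \quad \mu\ge c^2, \quad \mu(0+)=1, \quad
\mu \text{ has bounded variation on } (0,\delta].
\end{equation}
For $\beta=1$ one simply has $\mu=\rho$ and $\nu=m$.

We study \eqref{2.1} for all real $\nu\ge0$. Let $f_\nu(r,\la)$ be the solution
with $f_\nu\sim r^\nu$ as $r\downarrow0$, and put $D_\nu(\la)=f_\nu(1,\la)$.
Denote the zeros of $D_\nu$ by $\om_n(\nu)^2$, where
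$0<\om_0(\nu)<\om_1(\nu)<\cdots$, and write
$\Sigma(\nu)=\{\om_n(\nu)\}_{n\in\N_0}$. Thus $\Sigma_m=\Sigma(m/\beta)$. By
Lemma \ref{lA.1} and Hadamard's theorem,
\begin{equation}\label{2.3}
D_\nu(\la)=\prod_{n=0}^\infty\big(1-\la\,\om_n(\nu)^{-2}\big).
\end{equation}
Comparing the coefficients of $\la$ in \eqref{2.3} and \eqref{A.1} yields the
trace formula
\begin{equation}\label{2.4}
\sum_{n=0}^\infty\om_n(\nu)^{-2}=\int_0^1r^{2\nu-1}M(r)\,dr, \qquad
M(r)=\int_0^rs\mu(s)\,ds.
\end{equation}

Each determinant depends on the whole density. The next result shows that the
quotient of two of them is governed, at infinity, by the center alone.

\begin{theorem}\label{t2.2}
Assume \eqref{2.2} and let $0\le\nu_1<\nu_2$. Then
\begin{equation}\label{2.5}
\lim_{\ka\to\infty}\Big(\frac2\ka\Big)^{\nu_2-\nu_1}
\frac{D_{\nu_1}(-\ka^2)}{D_{\nu_2}(-\ka^2)}
=\frac{\Gamma(\nu_1+1)}{\Gamma(\nu_2+1)}.
\end{equation}
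\end{theorem}
\begin{proof}
Take $\la=-\ka^2$ and put $z_i=rf_{\nu_i}'/f_{\nu_i}$, $i=1,2$. By \eqref{2.1}
and \eqref{A.2},
\[
rz_i'=\nu_i^2+\ka^2r^2\mu-z_i^2, \qquad z_i\ge\nu_i=z_i(0+).
\]
We claim that
\begin{equation}\label{2.6}
z_i(r)+1\ge c\ka r, \qquad 0<r\le1.
\end{equation}
This holds near $0$. Where it fails, one has $0\le z_i<c\ka r-1$, and therefore
$rz_i'\ge2c\ka r-1>c\ka r$. Hence $z_i+1-c\ka r$ increases wherever it is
negative, which proves \eqref{2.6}.

Let $y=z_2-z_1$ and $b=\nu_2^2-\nu_1^2$. The density cancels in the equation
\[
ry'=b-(z_1+z_2)y, \qquad y(0+)=\nu_2-\nu_1.
\]
Its right-hand side is positive where $y\le0$ and negative where
$y>\nu_2-\nu_1$. Thus $0\le y\le\nu_2-\nu_1$. By \eqref{2.6},
\[
(y/r)'=r^{-2}\big[b-(z_1+z_2+1)y\big]\le br^{-2}-c\ka\,y/r.
\]
Fix $R>0$ and integrate from $r_0=R/\ka$ to $1$. This gives
\begin{equation}\label{2.7}
0\le\ln\frac{f_{\nu_2}(1)}{f_{\nu_1}(1)}-\ln\frac{f_{\nu_2}(r_0)}{f_{\nu_1}(r_0)}
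=\int_{r_0}^1\frac yr\,dr\le\frac{\nu_2-\nu_1+b}{cR}.
\end{equation}
By Lemma \ref{lA.1}\,$(iii)$,
\[
\lim_{\ka\to\infty}\Big(\frac2\ka\Big)^{\nu_2-\nu_1}
\frac{f_{\nu_1}(r_0)}{f_{\nu_2}(r_0)}
=\frac{\Gamma(\nu_1+1)I_{\nu_1}(R)}{\Gamma(\nu_2+1)I_{\nu_2}(R)}.
\]
Since $I_{\nu_1}(R)/I_{\nu_2}(R)\to1$ as $R\to\infty$, \eqref{2.5} follows from
\eqref{2.7}.
\end{proof}

\section{High-Frequency Considerations}\label{s3}

In this section we show that raising $\nu$ by an even integer asymptotically
just relabels the frequencies. Under \eqref{2.2} we have no expansion of
$\om_n(\nu)$ with error $o(1)$, so we compare the two equations directly.

\begin{theorem}\label{t3.1}
Assume \eqref{2.2}. For every $\ve>0$ there is $\eta>0$, depending only on $\ve$
and $\mu$, with the following property. If $\nu_1,\nu_2\ge0$, $j\in\Z$, and
$|\nu_2-\nu_1-2j|\le\eta$, then
\begin{equation}\label{3.1}
|\om_{n+j}(\nu_1)-\om_n(\nu_2)|\le\ve \quad \text{for all sufficiently large } n.
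\end{equation}
\end{theorem}
\begin{proof}
Let $N_\nu(\om)$ be the number of elements of $\Sigma(\nu)$ in $(0,\om]$. We
prove that
\begin{equation}\label{3.2}
N_{\nu_1}(\om)\le N_{\nu_2}(\om+\ve)+j \quad \text{for all sufficiently large } \om.
\end{equation}
At $\om=\om_{n+j}(\nu_1)$ this gives $\om_n(\nu_2)\le\om_{n+j}(\nu_1)+\ve$.
Interchanging $\nu_1,\nu_2$ and replacing $j$ by $-j$ gives the other half of
\eqref{3.1}.

\emph{Step 1: Pr\"ufer angles.} Put $q_i=\nu_i^2-\frac14$ and
$Q=\max(|q_1|,|q_2|)$. The functions
\[
y^{(1)}=r^{1/2}f_{\nu_1}(\cdot,\om^2), \qquad
y^{(2)}=r^{1/2}f_{\nu_2}(\cdot,(\om+\ve)^2)
\]
solve $y''+P_ty=0$ for $t=0$ and $t=1$, respectively, where
\[
P_t=\om^2\mu-q_1r^{-2}+th, \qquad h=(2\om\ve+\ve^2)\mu-(q_2-q_1)r^{-2}.
\]
For any nontrivial real solution write $y=A\sin\vt$ and $y'/\om=A\cos\vt$, with
$A>0$ and $\vt$ continuous. Let $\vt^{(i)}$ be the angle of $y^{(i)}$,
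normalized by $\vt^{(i)}(0+)=0$. Angles pass multiples of $\pi$ only upward. By
Lemma \ref{lA.1}\,$(ii)$, \eqref{3.2} therefore follows from
\begin{equation}\label{3.3}
\vt^{(1)}(1)\le\vt^{(2)}(1)+j\pi.
\end{equation}

Fix $R\ge\max(Q,1)$ and put $r_0=R/\om$. By Lemma \ref{lA.1}\,$(iii)$,
$\vt^{(i)}(r_0)$ converges, as $\om\to\infty$, to the Pr\"ufer angle of
$s^{1/2}J_{\nu_i}(s)$ at $s=R$. By the asymptotics of Bessel functions and of
their zeros \cite[Sects.\ 7.21, 15.53]{Wa44}, that angle equals
$R-\nu_i\pi/2+\pi/4+O(1/R)$. Hence
\begin{equation}\label{3.4}
\alpha=\vt^{(2)}(r_0)+j\pi-\vt^{(1)}(r_0) \quad \text{satisfies} \quad
\limsup_{\om\to\infty}|\alpha|\le\frac{\pi\eta}2+O(1/R).
\end{equation}

\emph{Step 2: Interpolation.} For $0\le t\le1$ let $y_t$ solve $y''+P_ty=0$ on
$[r_0,1]$, with
\[
A_t(r_0)=1, \qquad \vt_t(r_0)=\vt^{(1)}(r_0)+t\alpha.
\]
Then $\vt_0=\vt^{(1)}$ and $\vt_1=\vt^{(2)}+j\pi$. One has
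$\om A_t^2\partial_t\vt_t=y_t'\partial_ty_t-y_t\partial_ty_t'$, and the
$r$-derivative of the right-hand side is $hy_t^2$. Consequently,
\begin{equation}\label{3.5}
A_t(1)^2\,\partial_t\vt_t(1)=\alpha+\frac1\om\int_{r_0}^1hy_t^2\,dr.
\end{equation}
It remains to show that this expression is positive.

\emph{Step 3: Bounds near the center.} Write $P_t=\om_t^2\mu-q(t)r^{-2}$. Here
$|q(t)|\le Q$, and $\om\le\om_t\le2\om$ once $\om\ge\ve$. Consider
$E=(y_t'/\om_t)^2+\mu y_t^2$ on $[r_0,\delta]$. If $\mu$ is smooth there, then
\[
E'=\mu'y_t^2+\frac{2q(t)y_ty_t'}{\om_t^2r^2}, \qquad
|(\ln E)'|\le|(\ln\mu)'|+\frac Q{c\,\om r^2}.
\]
The last term has integral at most $Q/(cR)\le1/c$. Since $E$ and $A_t^2$ are
comparable, we obtain
\begin{equation}\label{3.6}
C^{-1}\le A_t(r)^2\le C, \qquad r_0\le r\le\delta,
\end{equation}
where $C$ depends only on the bounds and the variation of $\mu$ on
$(0,\delta]$. For general $\mu$, \eqref{3.6} follows by approximating $\mu$ in
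$L^1$ by smooth functions with the same bounds and no larger variation.

Multiplying the differential equation by $y_t$, integrating by parts, and using
\eqref{3.6}, we find
\[
\int_{r_0}^\delta E\,dr=2\int_{r_0}^\delta\mu y_t^2\,dr+O(1/\om).
\]
Thus there is $c_1>0$, depending only on $\mu$, such that
$\int_{r_0}^\delta\mu y_t^2\,dr\ge c_1$ for all $t$ and all large $\om$.

\emph{Step 4: Conclusion.} On $[\delta,1]$ one has $h\ge0$ for large $\om$,
because $\mu\ge c^2$. This part of the integral in \eqref{3.5} can therefore be
dropped, whatever the size of $y_t$ there. By Step 3, the right-hand side of
\eqref{3.5} is at least
\[
-|\alpha|+2\ve c_1-2QC/R.
\]
Choose $\eta=\ve c_1/2$, then $R$ large, and then $\om$ large. By \eqref{3.4}
this lower bound is positive, and \eqref{3.3} follows.
\end{proof}

\section{Uniformly Discrete Spectra}\label{s4}

In this section we combine Theorems \ref{t2.2} and \ref{t3.1}, and then discuss
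drums which have Raman's degeneracies.

\begin{theorem}\label{t4.1}
Assume \eqref{2.2}, let $\ve>0$, and let $\eta$ be as in Theorem \ref{t3.1}.
Suppose that $0\le\nu_1<\nu_2$, $j\in\N_0$, and $|\nu_2-\nu_1-2j|\le\eta$.
Suppose also that distinct elements of $\Sigma(\nu_1)\cup\Sigma(\nu_2)$ differ
by more than $\ve$. Then $\nu_2-\nu_1=2j$, and for all sufficiently large $N$,
\begin{equation}\label{4.1}
\Bigg(\frac{\prod_{n=0}^{N+j-1}\om_n(\nu_1)}{\prod_{n=0}^{N-1}\om_n(\nu_2)}\Bigg)^{\!2}
=4^j(\nu_1+1)(\nu_1+2)\cdots(\nu_1+2j).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{3.1} and the separation hypothesis, there is $N$ such that
$\om_{n+j}(\nu_1)=\om_n(\nu_2)$ for $n\ge N$. All but finitely many factors in
\eqref{2.3} cancel, and
\[
\frac{D_{\nu_1}(-\ka^2)}{D_{\nu_2}(-\ka^2)}
=\frac{\prod_{n=0}^{N+j-1}\big(1+\ka^2\om_n(\nu_1)^{-2}\big)}
{\prod_{n=0}^{N-1}\big(1+\ka^2\om_n(\nu_2)^{-2}\big)}.
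\]
As $\ka\to\infty$, this is asymptotic to $\ka^{2j}$ divided by the left-hand
side of \eqref{4.1}. Comparing the exponent and the constant with \eqref{2.5}
proves both assertions.
\end{proof}

\begin{remark}\label{r4.2}
Let $\xi=N_{\nu_1}-N_{\nu_2}$ be Krein's spectral shift function. Then
\[
\ln\frac{D_{\nu_1}(-\ka^2)}{D_{\nu_2}(-\ka^2)}
=\int_0^\infty\frac{2\ka^2\,\xi(\om)}{\om(\om^2+\ka^2)}\,d\om.
\]
The proof shows that $\xi=j$ near infinity, and \eqref{4.1} is the trace formula
obtained from this representation. Deriving trace formulas and rigidity from a
spectral shift function which is known outside a small set is a familiar
method; see Gesztesy and Simon \cite{GS96}. Computing determinants from
solutions of initial value problems goes back at least to \cite{GY60}.
\end{remark}

Raman's pattern \eqref{1.3} implies $\Sigma_{m+2}\subset\Sigma_m$. The next
result shows that this inclusion alone determines the drum. The use of the
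trace \eqref{2.4} in each angular order follows Engman \cite{En92}.

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h2.1} with $\beta=1$. Suppose that
$\Sigma_{m+2}\subset\Sigma_m$ for all $m$ in a set $S\subset\N$ with
$\sum_{m\in S}1/m=\infty$. Then $\rho$ is a.e.\ a constant multiple of
$(1+r^2)^{-2}$.
\end{theorem}
\begin{proof}
Let $m\in S$. By \eqref{2.3}, $D_m(-\ka^2)/D_{m+2}(-\ka^2)$ is the product of
the factors $1+\ka^2\om^{-2}$ over $\om\in\Sigma_m\setminus\Sigma_{m+2}$. By
\eqref{2.5} it is asymptotic to $\ka^2/[4(m+1)(m+2)]$. Hence there is exactly
one factor, and it has $\om^2=4(m+1)(m+2)$. Now \eqref{2.4} gives
\[
\int_0^1r^{2m-1}(1-r^4)M(r)\,dr=\frac1{4(m+1)(m+2)}, \qquad m\in S.
\]
The function $M_*(r)=r^2/[2(1+r^2)]$ satisfies the same equations. Thus the
bounded function $r^{-1}(1-r^4)(M-M_*)$ is orthogonal to $r^{2m}$ for all
$m\in S$, and it vanishes by M\"untz's theorem. Differentiating $M=M_*$
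completes the proof.
\end{proof}

For smooth densities, uniform discreteness already suffices. This is an
instance of the connection between spectral clustering and periodic rays
\cite{CdV79}, \cite{We77}, and the proof adapts the classical argument for
Bertrand's theorem. It is not needed in Section \ref{s5}.

\begin{theorem}\label{t4.4}
Let $\rho\in C^\infty([0,1])$ be positive. Then $\bigcup_{m\ge0}\Sigma_m$ is
uniformly discrete if and only if $\rho$ is a constant multiple of
$(1+r^2)^{-2}$.
\end{theorem}
\begin{proof}
Sufficiency follows from the frequencies listed after \eqref{1.4}. Conversely,
suppose that distinct frequencies differ by at least $\gamma>0$. With
$x=\ln(1/r)$ and $w=r^2\rho$, \eqref{1.2} reads $-f''+m^2f=\om^2wf$ on
$(0,\infty)$. Let $x_1\ge0$ be minimal such that $w'<0$ on $(x_1,\infty)$, and
put $s_1=\min_{[0,x_1]}w$. For $0<s<s_1$ one has $\{w>s\}=[0,X(s))$ and
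$w'(X(s))<0$. Writing $s=m^2/\om^2$, define
\[
\mathcal A(\om,m)=\int_0^{X(s)}(\om^2w-m^2)^{1/2}dx, \qquad
F(s)=\int_0^{X(s)}(w-s)^{-1/2}dx.
\]
Then $T(s)=\partial_\om\mathcal A$ and
$\Phi(s)=-\partial_m\mathcal A=s^{1/2}F(s)$ are positive and continuous.

We use the standard approximation at a simple turning point
\cite[Ch.\ 11, Sect.\ 3]{Ol74}. It shows that the solution bounded at infinity,
suitably normalized, has the value $\sin(\mathcal A+\pi/4)+O(1/m)$ at $x=0$,
uniformly for $s$ in compact subsets of $(0,s_1)$. In this range, every solution
$\om$ of
\begin{equation}\label{4.2}
\mathcal A(\om,m)=\pi(n+3/4)
\end{equation}
therefore lies within $O(1/m)$ of $\Sigma_m$.

Suppose that $\Phi(s_0)/\pi$ is irrational for some $s_0\in(0,s_1)$. Choose
$a,b\in\Z$ with $0<|\pi a+b\Phi(s_0)|<\gamma T(s_0)$. For large $m$ choose $n$
so that \eqref{4.2} has a solution $\om=ms_0^{-1/2}+O(1)$. Replacing $(n,m)$ by
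$(n+a,m+b)$ changes this solution by $(\pi a+b\Phi(s_0))/T(s_0)+o(1)$. This
produces two distinct frequencies closer than $\gamma$, a contradiction. Thus
$\Phi/\pi$ takes only rational values and is constant:
\begin{equation}\label{4.3}
F(s)=\Phi_0s^{-1/2}, \qquad 0<s<s_1.
\end{equation}

Assume that $x_1>0$, so that $w'(x_1)=0$. If $s_1=w(x_1)$, then
$F(s)\to\infty$ as $s\uparrow s_1$. If $s_1<w(x_1)$, the contribution of
$[x_1,X(s)]$ to $F$ is $C^1$ near $s_1$. The contribution of $[0,x_1]$ has
derivative $\frac12\int_0^{x_1}(w-s)^{-3/2}dx$, which tends to infinity because
$w$ is Lipschitz and attains the value $s_1$ on $[0,x_1]$. Both cases contradict
\eqref{4.3}. Hence $x_1=0$ and $s_1=w(0)$. Abel inversion of \eqref{4.3} gives
\[
X(\tau)=\frac1\pi\int_\tau^{s_1}\frac{F(s)\,ds}{(s-\tau)^{1/2}}
=\frac{2\Phi_0}\pi\operatorname{arccosh}\sqrt{s_1/\tau}.
\]
Thus $w=s_1\cosh^{-2}(\pi x/(2\Phi_0))$. Since $w\sim\rho(0)e^{-2x}$ as
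$x\to\infty$, we have $\Phi_0=\pi/2$, and so $\rho=4s_1(1+r^2)^{-2}$.
\end{proof}

\section{The Nonexistence Theorem for Harmonic Drums}\label{s5}

We now come to the principal result.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ Let $\beta=1$ and $m\in\N_0$. Then neither
$\Sigma_m\cup\Sigma_{m+2}\cup\Sigma_{m+4}$ nor
$\Sigma_m\cup\Sigma_{m+1}\cup\Sigma_{m+2}\cup\Sigma_{m+3}$ is harmonic. \\
$(ii)$ Let $\beta>0$ and $m_0\in\N_0$, and suppose that
$\Sigma=\bigcup_{m\ge m_0}\Sigma_m$ is uniformly discrete. Then $\beta$ is
rational, and the field generated over $\Q$ by the ratios of elements of
$\Sigma$ contains infinitely many quadratic fields. \\
In particular, for any $\beta$ and $m_0$, the set $\bigcup_{m\ge m_0}\Sigma_m$
is not harmonic and is not contained in any arithmetic progression.
\end{theorem}
\begin{proof}
$(i)$ Suppose that $\Sigma_k\cup\Sigma_{k+2}\subset\om_*\N$. Apply Theorem
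\ref{t4.1} with $\nu_1=k$, $\nu_2=k+2$, $j=1$, and $\ve=\om_*/2$. The numerator
in \eqref{4.1} has one more factor than the denominator. Hence
\begin{equation}\label{5.1}
(k+1)(k+2)=\om_*^2\,t_k^2 \quad \text{for some nonzero } t_k\in\Q.
\end{equation}
If the first set in $(i)$ were harmonic, \eqref{5.1} would hold for $k=m$ and
$k=m+2$. Then
\[
(m+1)(m+2)(m+3)(m+4)=(m^2+5m+5)^2-1
\]
would be the square of a rational number, and hence of an integer. If the
second set were harmonic, \eqref{5.1} with $k=m$ and $k=m+1$ would give the same
conclusion for
\[
(m+1)(m+3)=(m+2)^2-1.
\]
But a positive integer which is one less than a square is not a square.

$(ii)$ Choose $\ve>0$ such that distinct elements of $\Sigma$ differ by more
than $\ve$, and let $\eta$ be as in Theorem \ref{t3.1}. By Dirichlet's
approximation theorem there are $k\in\N$ and $j\in\N_0$ with
$|k/\beta-2j|\le\eta$. For each $m\ge m_0$, Theorem \ref{t4.1} applies to
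$\nu_1=m/\beta$ and $\nu_2=(m+k)/\beta$. It gives $k/\beta=2j$, so $j\ge1$ and
$\beta\in\Q$. The right-hand side of \eqref{4.1} equals $(2/k)^{2j}P(m)$, where
\[
P(m)=\prod_{i=1}^{2j}(2jm+ki).
\]
Divide \eqref{4.1} by the same identity for $m_0$. The resulting quotient has
equally many frequencies in its numerator and denominator. Therefore
$\sqrt{P(m)/P(m_0)}$ is a product of ratios of elements of $\Sigma$.

Let $p>2jk$ be a prime which does not divide $P(m_0)$. Choose $m\ge m_0$ with
$2jm+k\equiv p\pmod{p^2}$. For $2\le i\le2j$ one has
$2jm+ki\equiv k(i-1)\not\equiv0\pmod p$. Hence $p$ occurs in $P(m)/P(m_0)$ with
exponent one. The field in $(ii)$ thus contains $\sqrt{d_p}$ for a squarefree
integer $d_p$ divisible by $p$. Since $p$ can be any sufficiently large prime,
this proves $(ii)$.

Finally, suppose that $\Sigma\subset a+b\Z$ with $a,b\in\R$. Then $\Sigma$ is
uniformly discrete and lies in the finitely generated field $\Q(a,b)$. The
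algebraic numbers in that field form a finite extension of $\Q$, which has only
finitely many subfields. This contradicts $(ii)$.
\end{proof}

An annulus has no center, and the obstruction takes a different form. Here
$\Sigma_m$ denotes the frequencies of the equation in \eqref{1.2} on $(a,1)$,
with $f(a)=f(1)=0$.

\begin{theorem}\label{t5.2}
Let $0<a<1$, and let $\rho\in L^1((a,1))$ be bounded below by a positive
constant. Then $\Sigma_0\cup\Sigma_1\cup\Sigma_2$ is not harmonic.
\end{theorem}
\begin{proof}
Put $x=\ln(1/r)$, $L=\ln(1/a)$, and $w=r^2\rho$, and choose $c>0$ with
$w\ge c^2$. Let $\phi_m(x,\la)$ solve $-\phi''+m^2\phi=\la w\phi$ with
$\phi(0)=0$ and $\phi'(0)=1$. Write $\om_{n,m}$ for the frequencies. For this
regular Sturm--Liouville problem, $\phi_m(L,\cdot)$ has order at most $1/2$, so
\begin{equation}\label{5.2}
\phi_m(L,\la)=\frac{\sinh(mL)}m\prod_{n=0}^\infty\big(1-\la\,\om_{n,m}^{-2}\big).
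\end{equation}
For $m=0$ the prefactor is $L$.

At $\la=-\ka^2$, Riccati comparison gives $\phi_m'/\phi_m\ge c\ka$. Hence
\[
0\le\Big(\ln\frac{\phi_m}{\phi_0}\Big)'(x)
=\frac{m^2}{\phi_0(x)\phi_m(x)}\int_0^x\phi_0\phi_m\,ds\le\frac{m^2}{2c\ka}.
\]
It follows that $\phi_m(L,-\ka^2)/\phi_0(L,-\ka^2)\to1$ as $\ka\to\infty$.
Moreover, the min-max principle gives
$0\le\om_{n,m}^2-\om_{n,0}^2\le m^2/c^2$, and so $\om_{n,m}-\om_{n,0}\to0$ as
$n\to\infty$.

Suppose that $\Sigma_0\cup\Sigma_1\cup\Sigma_2$ is harmonic. Then there is $N$
such that $\om_{n,m}=\om_{n,0}$ for $n\ge N$ and $m=1,2$. By \eqref{5.2},
\[
\frac{\sinh(mL)}{mL}=\prod_{n=0}^{N-1}\frac{\om_{n,m}^2}{\om_{n,0}^2}\in\Q,
\qquad m=1,2.
\]
Dividing these two relations shows that $\cosh L\in\Q$, so $e^L$ is algebraic.
The relation for $m=1$ then shows that $L\ne0$ is algebraic. This contradicts
the Hermite--Lindemann theorem.
\end{proof}

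\begin{remark}\label{r5.3}
Theorem \ref{t5.1}\,$(ii)$ also holds for the unit ball in $\R^d$, $d\ge3$, with
$m$ the degree of the spherical harmonic. Separation of variables leads to
\eqref{2.1} with $\nu=(m+(d-2)/2)/\beta$. The only change in the proof is that
the factors of $P(m)$ become $j(2m+d-2)+ki$.
\end{remark}

\begin{remark}\label{r5.4}
$(i)$ Uniform tension is essential. Put $\rho_*=4(1+r^2)^{-2}$, and let $h>0$ be
the regular radial solution of $\Delta h=\rho_*h/4$ with $h(0)=1$. The
substitution $u=hv$ shows that the Dirichlet problem
\[
-\operatorname{div}(h^2\nabla v)=\om^2h^2\rho_*v \ \text{ in } \D
\]
has $\om^2=\ell(\ell+1)+\frac14$, $\ell\in\N$. Its frequencies $\ell+\frac12$
are harmonic.

$(ii)$ If one allows the whole plane and a density which changes sign, then
\eqref{1.3} can be realized exactly. The equation $-\Delta u=\om^2(2-r^2)u$ is
that of a harmonic oscillator, and it has square integrable solutions precisely
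for $\om=2n+m+1$.

$(iii)$ There is no obstruction for finitely many modes. For $\rho=1$ the
frequencies of different pairs $(n,m)$ are distinct, by Siegel's theorem
\cite[Sect.\ 15.28]{Wa44}. The squared radial eigenfunctions are thus entire
functions of distinct exponential types, and so they are linearly independent.
By first-order perturbation theory, the map from a smooth radial density to any
fixed finite list of its frequencies is a submersion at $\rho=1$. Hence there
are smooth densities, arbitrarily close to $1$, for which all frequencies in the
list are rational.
\end{remark}

\begin{remark}\label{r5.5}
The proof uses rotational symmetry throughout, and it uses the bounded variation
of $\sigma$ near the center in \eqref{3.6}. We make no claim about general
nonradial densities, or about radial densities which are rougher at the center.
\end{remark}

\appendix
\section{Basic Facts on the Radial Equation}\label{A}

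This appendix records the properties of \eqref{2.1} used above. We assume
\eqref{2.2} and $\nu\ge0$. Put $k_\nu(t)=\int_t^1s^{2\nu-1}ds$, so that
$0\le k_\nu(t)\le k_0(t)=\ln(1/t)$ for $0<t\le1$. Since $s\ln(1/s)\mu(s)$ is
integrable, the Volterra equation
\begin{equation}\label{A.1}
g_\nu(r,\la)=1-\la\int_0^rk_\nu(s/r)\,s\mu(s)\,g_\nu(s,\la)\,ds
\end{equation}
can be solved by iteration. Its solution is entire in $\la$ and satisfies
\begin{equation}\label{A.2}
g_\nu'(r,\la)=-\la\int_0^r(s/r)^{2\nu+1}\mu(s)\,g_\nu(s,\la)\,ds.
\end{equation}
The function $f_\nu=r^\nu g_\nu$ solves \eqref{2.1}, and every solution bounded
at $0$ is a multiple of it. For $\la<0$, $g_\nu$ is positive and increasing.

\begin{lemma}\label{lA.1}
$(i)$ $D_\nu(0)=1$ and
$|D_\nu(\la)|\le\exp\big(\|\mu\|_{L^1}^{1/2}|\la|^{1/2}\big)$. \\
$(ii)$ $D_\nu$ has infinitely many zeros, all positive and simple. The number of
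its zeros in $(0,\om^2]$ equals the number of zeros of $f_\nu(\cdot,\om^2)$ in
$(0,1]$. \\
$(iii)$ As $\ka\to\infty$,
\[
\frac{(\ka/2)^\nu}{\Gamma(\nu+1)}f_\nu(t/\ka,\ka^2)\to J_\nu(t), \qquad
\frac{(\ka/2)^\nu}{\Gamma(\nu+1)}f_\nu(t/\ka,-\ka^2)\to I_\nu(t),
\]
locally uniformly in $t>0$, together with the first derivatives in $t$.
Moreover, there is $t_0>0$ such that $g_\nu(t/\ka,\ka^2)>0$ for $0\le t\le t_0$
and all large $\ka$.
\end{lemma}
\begin{proof}
$(i)$ Let $|\la|=\ka^2$. Iterating \eqref{A.1} gives
$|D_\nu(\la)|\le D_0(-\ka^2)$. The function
$z=f_0'(\cdot,-\ka^2)/f_0(\cdot,-\ka^2)$ is nonnegative, vanishes at $0$, and
satisfies $z'+z/r+z^2=\ka^2\mu$. Hence $\int_0^1z^2dr\le\ka^2\|\mu\|_{L^1}$.
Since $\ln D_0(-\ka^2)=\int_0^1z\,dr$, the Cauchy--Schwarz inequality proves the
bound.

$(ii)$ At a zero $\la$ of $D_\nu$, integration by parts gives
\[
\la\int_0^1r\mu|f_\nu|^2dr=\int_0^1\big(r|f_\nu'|^2+\nu^2r^{-1}|f_\nu|^2\big)dr,
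\qquad
\int_0^1r\mu f_\nu^2\,dr=f_\nu'(1,\la)D_\nu'(\la).
\]
So $\la$ is positive and simple. The remaining assertions are Sturm's comparison
and oscillation theorems; see \cite[Chs.\ 13, 14]{We87}.

$(iii)$ The function $t\mapsto g_\nu(t/\ka,\pm\ka^2)$ solves \eqref{A.1} with
$\la=\pm1$ and with $\mu$ replaced by $\mu(\cdot/\ka)$. The latter tends to $1$
uniformly on bounded intervals. By Gronwall's inequality and \eqref{A.2}, the
solution converges in $C^1$, on bounded subintervals of $[0,\infty)$, to the
solution for $\mu=1$. That solution is $\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$ for the
upper sign and $\Gamma(\nu+1)(2/t)^\nu I_\nu(t)$ for the lower sign.
\end{proof}

\end{document}
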